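# Exact and Nondestructive Photon Counting of the Superfluid Order Parameter in a Two-Band Bose-Hubbard System

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that photon counting measures the superfluid order parameter of lattice bosons in a cavity without any mean field approximation. The hopping is quenched to zero, a π/2 pulse is applied, and one internal level is displaced relative to the other. The number of emitted photons then obeys an exact sum rule, valid for every many-body state, lattice size, coupling, detuning and cavity loss rate. A single run determines the condensate density with an explicit error bound, and we bound the effect of spontaneous emission. With a short coupling pulse and feedback, precision $\varepsilon$ on $N$ sites costs a many-body infidelity of order $1/(\varepsilon^2N)$ for states with normal fluctuations. We prove that no quantum measurement has a better scaling.

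***Introduction.—*** Bosons in optical lattices realize the superfluid (SF) to Mott insulator (MI) transition under well controlled conditions [1]. Its order parameter is nevertheless hard to measure. Time-of-flight imaging destroys the sample, and sharp peaks can occur without a condensate [2]. Light leaving a cavity is an attractive alternative, since it can be counted while the atoms stay trapped.

Rajaram and Trivedi [3] pursued this idea in a two-band model [4] in which a cavity mode drives transitions between two internal levels. They found numerically that the photon number oscillates after a quench to zero hopping, with amplitudes that follow the order parameters. Their calculation treats the hopping in mean field and assigns a separate photon mode to each site. It gives a trend for particular parameters, and leaves open the general effect of cavity loss and spontaneous emission.

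Other optical probes also rest on assumptions about the state or the dynamics. Cavity transmission detects number statistics [5]. Scattering from lattice bonds detects nearest neighbor coherence, which gives the order parameter within mean field [6]. Single-photon superradiance has been evaluated for uncorrelated sites or negligible interactions [7], and optical homodyning of matter waves for short times [8]. Closest in spirit, Sadler *et al.* [9] obtained a condensate number from superradiant absorption, assuming that the whole condensate is pumped out. Atom interferometry gives long-distance coherence directly, but ends by imaging the atoms [10,11].

We combine two known ideas. One is to interfere a gas with a displaced copy of itself [10]. The other is that complete emission into a lossy cavity measures a total spin [12]. The combination can be solved exactly, including for hardcore bosons.

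Our main results are the following. 1) The total photon count measures the one-body coherence at any chosen distance, in any state and with no dependence on the cavity parameters. At large distance, one photon is emitted for every two condensed atoms. 2) Spontaneous emission can only lower the count, and we bound the loss. 3) A weak version of the measurement returns the entire many-body state with fidelity tending to one. 4) Its tradeoff between precision and disturbance is optimal up to a constant. To our knowledge, no earlier optical probe of the order parameter has guarantee 1) or 3).

***Model.—*** We use the model of Refs. [3,4] on a periodic lattice of $N$ sites, in any dimension, with one global cavity mode $\psi$. The operators $a_i$ and $b_i$ annihilate atoms in the lower and upper level, and both species hop with amplitude $J$. Let $n_i=n_i^a+n_i^b$ and

$$S^-=\sum_i a_i^\dagger b_i,\qquad S^z=\tfrac12\sum_i(n_i^b-n_i^a).$$

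After the quench to $J=0$, the Hamiltonian in the rotating frame is

$$H_f=\delta S^z+g_0(S^+\psi+S^-\psi^\dagger)+H_U. \tag{1}$$

Here $\delta$ is the detuning and $g_0=g/\sqrt N>0$. We treat two cases.

- In the *hardcore* case of Ref. [3], each species is hardcore, the species do not interact, and $H_U=0$. A singly occupied site carries spin 1/2, and other sites carry spin 0.
- In the *softcore* case, $H_U=\frac U2\sum_i n_i(n_i-1)$, and site $i$ carries spin $n_i/2$.

In both cases $\mathbf S$ is an angular momentum, and we define the operator $S\geq0$ by $\mathbf S^2=S(S+1)$. Photons leak out through the jump operator $\sqrt\kappa\,\psi$, with $\kappa>0$. Spontaneous emission has jump operators $\sqrt\gamma\,a_i^\dagger b_i$. We set $\gamma=0$ unless stated otherwise, and write $\mathbb E$ for averages over runs.

***Equilibrium Phases.—*** Beyond mean field, the order parameter is defined by off-diagonal long-range order [13]. For a lattice vector $r$, let

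$$T_r=\sum_i a_{i+r}^\dagger a_i,\qquad G(r)=\frac{\langle T_r\rangle}{N},\qquad \sigma^2=\langle T_r^\dagger T_r\rangle-|\langle T_r\rangle|^2. \tag{2}$$

Then $|\phi_a|^2$ is the limit of $|G(r)|$ as $N\to\infty$ followed by $|r|\to\infty$, and likewise for $\phi_b$. At fixed $r$, we have $\sigma=o(N)$ if the connected correlations of the terms in $T_r$ decay with distance. We have $\sigma^2=O(N)$ if they are summable, which we call normal fluctuations.

The quench by itself cannot determine $\phi_a$. Indeed, $H_f$ and all jump operators commute with every $n_i$. The statistics of the whole photon record are therefore unchanged if the initial state is averaged over the rotations $\exp(i\sum_i\chi_in_i)$, with independent uniform $\chi_i$. The averaged state has $\langle a_i^\dagger a_j\rangle=\langle b_i^\dagger b_j\rangle=0$ for all $i\neq j$. Thus every superfluid has the same photon record as a state with no intersite coherence.

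In the softcore case this failure occurs even for ground states. Fix the atom and excitation numbers and take $J>0$. In first quantization, the Hamiltonian is a lattice term acting on positions plus a cavity term acting on spins and photons. After $\psi\to-\psi$, the Perron-Frobenius theorem gives each term a unique ground state, symmetric in the atoms (compare Ref. [14]). Their product is the bosonic ground state. Its photon statistics do not depend on $J/U$, before or after the quench.

The correlation found in Ref. [3] is therefore a property of the states considered there. A general probe has to make different sites interfere.

***Quench Results.—*** We first identify what a complete count measures. The fact is familiar for the Dicke model [12], and we prove it in the form needed here.

*The total number $K$ of emitted photons has the distribution of*

$$X=\psi^\dagger\psi+S+S^z \tag{3}$$

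*in the initial state.*

The operator $X$ has nonnegative integer eigenvalues. It commutes with the no-jump Hamiltonian $H_f-i\kappa\psi^\dagger\psi/2$, and each jump lowers it by one. We may thus work in a finite-dimensional sector with fixed $X$ and fixed $n_i$.

Suppose the no-jump Hamiltonian has an eigenvector $v$ with a real eigenvalue. The imaginary part of its expectation value shows that $v$ has no photons. The one-photon part of the eigenvalue equation then gives $S^-v=0$, so $X=0$. Hence the no-jump probability decays to zero whenever $X\geq1$, and exactly $X$ photons are emitted.

Now consider the following sequence.

1. Quench to $J=0$ with the cavity coupling off. Transfer any $b$ atoms to a spectator level, or expel them, and let the cavity empty.
2. Apply the pulse $P=\exp[\frac\pi4\sum_i(b_i^\dagger a_i-a_i^\dagger b_i)]$.
3. Translate the $b$ lattice by $r$.
4. Turn on the coupling and count all emitted photons.

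Steps 1–3 are taken to be ideal and, in the softcore case, fast compared with $1/U$. Step 1 leaves the reduced state of the $a$ atoms. We allow this state to be arbitrary and mixed, so light-entangled and two-component initial states are included. Let $\mathcal N$ be its atom number and $\bar{\mathcal N}$ the mean. Exchanging the roles of the levels in step 1 gives access to $\phi_b$.

**Result 1.** *For every initial state, every $N$ and $r$, and all $g_0,\kappa>0$ and $\delta$,*

$$4\,\mathbb E[K(K+1)]=\langle T_r^\dagger T_r\rangle+3\bar{\mathcal N}, \tag{4}$$

$$\mathbb E\left(\frac{2K}{N}-|G(r)|\right)^2\leq\frac{\sigma^2+3\bar{\mathcal N}}{N^2}. \tag{5}$$

*Moreover, $T_r$ is a normal operator. The count and the outcome $\tau$ of an ideal measurement of $T_r$ admit a joint distribution with $\mathbb E(2K-|\tau|)^2\leq3\bar{\mathcal N}$.*

To prove this, label the $b$ atoms by their sites before the translation, so that $S^-=\sum_i a_{i+r}^\dagger b_i$. We claim that there are modes $m$ and phases $\vartheta_m$ for which

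$$S^-=\sum_m e^{i\vartheta_m}a_m^\dagger b_m,\qquad T_r=\sum_m e^{i\vartheta_m}a_m^\dagger a_m, \tag{6}$$

and in which $P$ and $S^z$ keep their form. The formula for $T_r$ is needed only on states without $b$ atoms. For softcore bosons, the modes are plane waves.

For hardcore bosons and $r\neq0$, split the lattice into the rings $i,i+r,i+2r,\ldots$. On each ring, make a Jordan-Wigner transformation in the order

$$a_i,\ b_i,\ a_{i+r},\ b_{i+r},\ \ldots .$$

Both $S^-$ and the generator of $P$ connect only neighbors in this cyclic order, so they become fermion bilinears. The bond that closes the ring acquires the sign $(-1)^{n-1}$, where $n$ is the conserved number of atoms on the ring. On states without $b$ atoms, the strings in $T_r$ are trivial, and its closing bond has the same sign. Diagonalizing the resulting periodic or antiperiodic shift gives Eq. (6) with fermionic modes. For $r=0$, the sites themselves serve as modes.

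In either case, the occupations $\nu_m=a_m^\dagger a_m+b_m^\dagger b_m$ commute with $P$ and $\mathbf S$. We may therefore condition on $\nu=\{\nu_m\}$, including the ring populations. Before the pulse this selects a single Fock state, with $T_r$ eigenvalue $\tau=\sum_m\nu_me^{i\vartheta_m}$. In particular, $T_r$ is normal.

After the pulse and translation, mode $m$ is a coherent state of spin $\nu_m/2$ pointing along the equator. A coherent spin $j$ has total variance $j$, and variance $j/2$ along each transverse axis. Summing over modes gives

$$\langle S^-\rangle_\nu=\frac\tau2,\qquad \langle(S^z)^2\rangle_\nu=\frac{\mathcal N}4,\qquad \langle S(S+1)\rangle_\nu=\frac{|\tau|^2}4+\frac{\mathcal N}2. \tag{7}$$

Time reversal followed by a $\pi$ rotation about $z$ fixes this state up to a phase, preserves $S$, and reverses $S^z$. Hence $\langle S^z\rangle_\nu=\langle SS^z\rangle_\nu=0$. The cavity starts empty, so $K$ is distributed as $S+S^z$. Also, $S$ dominates every component of $\mathbf S$. It follows that

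$$4\,\mathbb E[K(K+1)\mid\nu]=|\tau|^2+3\mathcal N,\qquad 2\,\mathbb E[K\mid\nu]=2\langle S\rangle_\nu\geq|\tau|. \tag{8}$$

Expanding the square gives $\mathbb E[(2K-|\tau|)^2\mid\nu]\leq3\mathcal N$. Averaging Eq. (8) over $\nu$ gives Eq. (4) and $2\mathbb EK\geq|\langle T_r\rangle|$. Consequently,

$$\mathbb E(2K-|\langle T_r\rangle|)^2\leq\langle T_r^\dagger T_r\rangle+3\bar{\mathcal N}-|\langle T_r\rangle|^2,$$

which is Eq. (5). This completes the proof.

Thus, whenever $\sigma=o(N)$ at bounded density, a single run gives

$$2K/N\longrightarrow|\phi_a|^2 \tag{9}$$

in mean square, with the limits ordered as in the definition of $\phi_a$. The count is extensive in the SF phase and subextensive in the MI and normal phases. For the hardcore product states of Ref. [3], $G(r)=|\phi_a|^2$ for all $r\neq0$. Each term of $T_r$ is then correlated with at most three terms, so $\sigma^2\leq3N$. A shift by one site gives $|\phi_a|^2$ with root mean square error at most $\sqrt{6/N}$.

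One can also avoid choosing a distance by drawing $r$ uniformly from the lattice. In terms of momentum occupations, $T_r=\sum_ke^{-ik\cdot r}n_k$. The averages of $T_r$ and $T_r^\dagger T_r$ over $r$ are $n_{k=0}$ and $\sum_kn_k^2$. The same argument then gives, with $N_0=\langle n_{k=0}\rangle$,

$$\mathbb E(2K-N_0)^2\leq\operatorname{Var}n_{k=0}+\sum_{k\neq0}\langle n_k^2\rangle+3\bar{\mathcal N}. \tag{10}$$

***Spontaneous Emission.—*** We now allow $\gamma>0$ in the hardcore model, at fixed $\mathcal N$, and call the cavity count $K_\gamma$. Define

$$R=\frac{g_0^2(\kappa+\gamma)}{\delta^2+(\kappa+\gamma)^2/4},\qquad \lambda=\frac\gamma\kappa+\frac{\gamma}{\mathcal NR}.$$

Let $S_0$ and $M_0$ be the values of $S$ and $S^z$ at the start of step 4. The ideal count is $K=S_0+M_0$, and we put $Y_0=S_0-M_0$.

**Result 2.** *The two counts admit a joint distribution in which $K_\gamma\leq K$ always, and*

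$$\mathbb E[K-K_\gamma\mid S_0,M_0]\leq\frac{3\lambda\mathcal N^2K}{Y_0^2}\quad(Y_0>0), \tag{11}$$

$$\mathbb E[K-K_\gamma]\leq\mathcal N\sqrt{3\lambda}+\tfrac12\sqrt{\mathcal N}. \tag{12}$$

Fix all the $n_i$, leaving $N_s\leq\mathcal N$ spins 1/2. Averaging the state over spin permutations and rotations about $z$ changes neither count distribution. In a permutation invariant state, local decay can be unraveled into jumps that lower $S^z$ by one and change $S$ by $+1$, $0$ or $-1$ [15]. With $x=S+S^z$, the last two have the known rates

$$w_0=\gamma\frac{(N_s+2)\,x(2S-x+1)}{4S(S+1)},\qquad w_-=\gamma\frac{(N_s+2S+2)\,x(x-1)}{4S(2S+1)}.$$

Both are zero for $S=0$.

The three jumps lower $X$ by 0, 1 and 2, respectively. Since $X$ ends at zero, $K_\gamma\leq K$, and the mean deficit is $\int_0^\infty\langle w_0+2w_-\rangle dt$. Using $x\leq2S\leq N_s$, we find $w_0\leq\gamma N_sx/(2S)$ and $2w_-\leq\gamma N_sx/S$.

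Next, $Y=S-S^z-\psi^\dagger\psi$ is conserved between jumps, and no jump decreases it. Hence $2S\geq S-S^z\geq Y_0$ at all times. Since $S^+S^-=x(S-S^z+1)$,

$$w_0+2w_-\leq\frac{3\gamma\mathcal N}{Y_0^2}\,S^+S^-. \tag{13}$$

The time integral of the right side follows from two exact equations of motion. With $Z=\langle S^+\psi\rangle$,

$$\dot Z=\left(i\delta-\frac{\kappa+\gamma}2\right)Z-ig_0\langle S^+S^-+2S^z\psi^\dagger\psi\rangle,$$

$$\frac{d}{dt}\langle\psi^\dagger\psi\rangle=-2g_0\operatorname{Im}Z-\kappa\langle\psi^\dagger\psi\rangle .$$

Both $Z$ and the photon number vanish at $t=0$ and $t=\infty$. Integrating, at given $S_0$ and $M_0$, yields

$$\mathbb EK_\gamma=\kappa\int_0^\infty\langle\psi^\dagger\psi\rangle dt=R\int_0^\infty\langle S^+S^-+2S^z\psi^\dagger\psi\rangle dt .$$

Since $-2S^z\leq\mathcal N$ and $K_\gamma\leq K$, we obtain $\int_0^\infty\langle S^+S^-\rangle dt\leq K(1/R+\mathcal N/\kappa)$. With Eq. (13), this proves Eq. (11).

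The conditional deficit is also at most $K=Y_0+2M_0$. It is therefore bounded by

$$(Y_0+2M_0)\min\{1,\,3\lambda\mathcal N^2/Y_0^2\}\leq\mathcal N\sqrt{3\lambda}+2\max\{M_0,0\}.$$

The variable $M_0$ is symmetric with variance $\mathcal N/4$, which gives Eq. (12).

Spontaneous emission thus cannot make an insulator look like a superfluid. For condensate fraction $f$ we have $Y_0\simeq f\mathcal N/2$, and the bound on the relative loss is about $12\lambda/f^2$.

***Nondestructive Measurement.—*** Complete emission keeps the atoms but changes their state. To recover the state, we turn on a resonant coupling only for a time $t_p$ with $\kappa t_p\leq1$, and write $\theta=g_0t_p$. We count the photons, rotate the spins about $y$ by an angle determined by the count, and undo steps 3 and 2.

In the softcore case, we hold the atoms in the shifted configuration for a multiple of $2\pi/U$. This removes $H_U$, which commutes with everything done in that interval. We assume $G(r)\geq0$. This holds in all Gibbs states of the model with $J\geq0$, whose Fock matrix elements are nonnegative after $\psi\to-\psi$.

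Let $\Psi$ be a purification of the initial state, including any spectator atoms and light. A measurement has *disturbance at most $D$* if its output, averaged over outcomes, obeys $\langle\Psi|\rho_{\rm out}|\Psi\rangle\geq1-D^2$.

**Result 3.** *Let $\theta=10/(\varepsilon N)$, and suppose that*

$$D=\frac{15\sqrt{\sigma^2+2\bar{\mathcal N}}}{\varepsilon N}\leq\frac12 . \tag{14}$$

*One run estimates $G(r)$ within $\varepsilon$ with probability at least $3/4$, and has disturbance at most $D$. Neither the estimator nor the feedback rule depends on the state.*

Let $\Phi$ be the state after step 3. By Eq. (7), its mean spin points along $x$ and has length $s=NG(r)/2$. Its total spin variance is

$$\Delta^2=\langle\mathbf S^2\rangle-s^2=\sigma^2/4+\bar{\mathcal N}/2 .$$

Thus $D=3\theta\Delta$. Since $s\leq\bar{\mathcal N}/2\leq\Delta^2$, the parameter $w=\theta^2s$ lies in $[0,1/36]$.

Represent the leakage by a unitary coupling to external modes. We compare the exact evolution with one that has the same leakage but the interaction

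$$H_0=g_0(\alpha S^++z^*\psi-z^*\alpha+\text{h.c.}).$$

Here $\alpha=\langle\psi\rangle$ and $z=\langle S^-\rangle$ are evaluated in the comparison state. In that state the light is coherent, with $\alpha=-iA$, and the atoms are in $e^{-i\beta S^y}\Phi$. The parameters obey

$$z=s\cos\beta,\qquad \dot\beta=2g_0A,\qquad \dot A=g_0s\cos\beta-\kappa A/2 . \tag{15}$$

The exact interaction minus $H_0$ equals

$$g_0\left[(S^+-z^*)(\psi-\alpha)+(S^--z)(\psi^\dagger-\alpha^*)\right].$$

The first term annihilates the comparison state. The second gives a vector of norm at most $\sqrt2g_0\Delta$, because the total spin variance is invariant under rotations. By Duhamel's formula, the two final vectors, including all emitted light, differ in norm by at most

$$\sqrt2\,\theta\Delta . \tag{16}$$

In the comparison state, $K$ is Poisson distributed. Equation (15) gives its mean as $\bar K=s\sin B(w)$, where $B(w)=\beta(t_p)$. Hence $\theta\sqrt{\bar K}=F(w)$, with $F(w)=\sqrt{w\sin B(w)}$.

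To invert $F$, set $u=t/t_p$ and $\zeta=\kappa t_p/2\leq1/2$. Equation (15) becomes

$$\beta(u)=2w\int_0^uh(u-v)\cos\beta(v)\,dv,\qquad h(u)=\frac{1-e^{-\zeta u}}{\zeta},$$

where $0.852\leq2\int_0^1h\leq1$. This gives $|\beta|\leq w$. Differentiating in $w$ gives $\sup|\partial_w\beta|\leq1+w^2\sup|\partial_w\beta|$, and then

$$0.852\cos w-\frac{w^2}{1-w^2}\leq B'(w)\leq\frac1{1-w^2}.$$

So $0.85\leq B'\leq1.01$ on $[0,1/36]$. Since $F\leq w$, it follows that $F'=(\sin B+wB'\cos B)/(2F)\geq0.8$.

Define

$$\hat w=F^{-1}\!\left(\min\{\theta\sqrt K,\,F(1/36)\}\right),\qquad \hat G=\frac{2\hat w}{\theta^2N}.$$

A Poisson variable obeys $\mathbb E(\sqrt K-\sqrt{\bar K})^2\leq1$. In the comparison state, $\hat w$ therefore has root mean square error at most $1.25\,\theta$, and $\hat G$ at most $\varepsilon/4$. By Chebyshev's inequality the failure probability is at most $1/16$. By Eq. (16), the exact failure probability is at most $(1/4+\sqrt2/6)^2<1/4$.

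The feedback is the rotation $e^{iB(\hat w)S^y}$, a unitary controlled by the count. It leaves a residual angle $\chi$ of root mean square size at most $1.27\,\theta$. Since $\langle S^y\rangle=0$, we have $\|(e^{i\chi S^y}-1)\Phi\|\leq|\chi|\Delta$. The exact final vector is thus within $(\sqrt2+1.27)\theta\Delta\leq D$ of a product of $\Phi$ with a state of the light. Undoing the translation and the pulse proves Result 3.

The measurement uses $\bar K\leq25\,G(r)^2/\varepsilon^2$ photons, independently of $N$. For normal fluctuations its infidelity is $O(1/(\varepsilon^2N))$. Abstract coarse-grained measurements of macroscopic observables are known to be gentle [16]. Here photon counting implements one for off-diagonal order, and its scaling cannot be improved.

**Result 4.** *Fix $r\neq0$ and $N^{-1/2}\leq\varepsilon\leq1/25$. Consider all states with $G(r)\geq0$, $\bar{\mathcal N}\leq N$ and $\sigma^2\leq15N$. Suppose a quantum measurement estimates $G(r)$ within $\varepsilon$ with probability at least $3/4$, and has disturbance at most $D$, on each of them. Then*

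$$D\geq\frac1{170\,\varepsilon\sqrt N}. \tag{17}$$

On the same class, Result 3 achieves $D\leq62/(\varepsilon\sqrt N)$ whenever this is at most $1/2$. We have not optimized the constants.

The proof passes along a chain of nearby states, as in the link between gentleness and differential privacy [17]. Take

$$\Psi_j=\bigotimes_i\big(\cos\chi_j|0\rangle_i+\sin\chi_j|1\rangle_i\big),\qquad \chi_j=\frac\pi{12}+\frac j{\sqrt N},$$

for $0\leq j\leq p=\lceil5\varepsilon\sqrt N\rceil$. Since $p\leq6\varepsilon\sqrt N$, all the angles lie in $[\pi/12,\pi/6]$. There $G=\frac14\sin^22\chi$ has slope between $0.43$ and $1/2$, so the endpoints differ in $G$ by more than $2\varepsilon$. Neighboring states have overlap $\cos^N(N^{-1/2})$, which lies between $0$ and $e^{-1/2}$.

In $\Psi_j$, each term of $T_r$ has variance at most 2 and is correlated with at most three terms. Hence $\sigma^2\leq6N$. The normalized sum of two neighbors has $\sigma\leq(2\sqrt6+\frac12)\sqrt{N/2}<\sqrt{15N}$, and $G\geq0$ because its amplitudes are nonnegative. All these states are in the class.

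Represent the measurement by an isometry $W$ into the system and apparatus. The disturbance condition gives $W\Psi_j=\Psi_j\otimes e_j+\xi_j$ with $\|\xi_j\|\leq D$. Apply the same condition to the normalized sum, with apparatus vector $e$. Linearity gives

$$\|\Psi_j\otimes(e_j-e)+\Psi_{j+1}\otimes(e_{j+1}-e)\|\leq4D .$$

The square of the left side is at least $\frac12(1-e^{-1/2})\|e_j-e_{j+1}\|^2$. Hence $\|e_j-e_{j+1}\|\leq10D$.

Let $\Pi$ project the apparatus onto estimates within $\varepsilon$ of the value of $G$ in $\Psi_0$. Then $\|\Pi W\Psi_0\|\geq\sqrt3/2$ and $\|\Pi W\Psi_p\|\leq1/2$. Therefore

$$\frac{\sqrt3-1}2\leq2D+\|e_0-e_p\|\leq(2+10p)D\leq62\,\varepsilon\sqrt N\,D,$$

which proves Eq. (17).

***Experimental Determination of the Order Parameters.—*** The scheme adds a switchable coupling, global internal-state pulses and a state-dependent translation to the quench of Ref. [3]. Coherent translations of this kind have been demonstrated [18]. One increases $r$ until $2K/N$ reaches a plateau, and the height of the plateau is $|\phi_a|^2$. No single-site resolution or fit to a model is required.

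A known detector efficiency $\eta$ is easily included in Result 1. The registered count $K'$ is binomial given $K$, so $\mathbb EK=\mathbb EK'/\eta$ and $\mathbb E[K(K-1)]=\mathbb E[K'(K'-1)]/\eta^2$. The sum rule can therefore still be evaluated exactly. Since $\mathbb EK\leq\bar{\mathcal N}/2$, using $K'/\eta$ in Eq. (5) adds at most $2(1-\eta)\bar{\mathcal N}/(\eta N^2)$ to its right side.

The condition $\kappa\ll g$ of Ref. [3] is not needed. On resonance and for $\gamma\ll\kappa$, the loss parameter is $\lambda\simeq\gamma/\kappa+\gamma\kappa/(4\mathcal Ng_0^2)$. It is smallest at $\kappa=2g_0\sqrt{\mathcal N}$, where $\lambda\simeq\gamma/(g_0\sqrt{\mathcal N})$.

The quantity measured here is the condensate order parameter, as in Ref. [3], rather than the superfluid stiffness. We have assumed a uniform coupling and ideal pulses throughout. Result 2 covers the hardcore model, and Result 3 assumes ideal detection and $\gamma=0$. Extending the bounds to nonuniform coupling and imperfect transport is the natural next step.
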